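# A short proof of the crepant resolution theorem for complexified Bianchi orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perroni and Rahm proved that the Chen–Ruan cohomology ring of a complexified Bianchi orbifold is isomorphic to the cohomology ring of any crepant resolution of its coarse space. We give a short proof that assumes no form of the McKay correspondence and no classification of stabilisers. A local computation shows that the Leray spectral sequence of the resolution has two rows, which are the untwisted and twisted sectors. Degrees then force the ring isomorphism. The argument extends to all Kleinian groups.

## 1. Introduction

Cohomology has rational coefficients throughout. Let

$$B=\{[z]\in\mathbb P^3(\mathbb C): |z_0|^2>|z_1|^2+|z_2|^2+|z_3|^2\}$$

be complex hyperbolic 3-space. Its set of real points $B_{\mathbb R}$ is real hyperbolic 3-space. A discrete subgroup $\Gamma$ of $\mathrm{PSL}_2(\mathbb C)\cong \mathrm{SO}^+(1,3)$ is also discrete in $\mathrm{PU}(1,3)$, so it acts properly discontinuously on $B$. Put $X=B/\Gamma$. The *Bianchi groups* are the groups $\mathrm{PSL}_2(\mathcal O)$, where $\mathcal O$ is the ring of integers of an imaginary quadratic field.

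**Theorem A** (Perroni–Rahm [PR]). *Let $\Gamma$ be a Bianchi group and let $f\colon Y\to X$ be any crepant resolution. Then there is an isomorphism of graded $\mathbb Q$-algebras*

$$H^*_{\mathrm{CR}}([B/\Gamma])\cong H^*(Y).$$

**Previous work.** The only earlier proof I know is that of [PR]; the result is also surveyed in [Ra]. That proof lists the possible stabilisers and analyses the singular locus and its monodromy. It glues the Ito–Reid correspondence [IR] into a global one, defines Gysin maps through the exceptional divisors, and shows that these maps commute with restriction. A Mayer–Vietoris argument and a passage to double covers then reduce the additive statement to two earlier results: those of Ito–Reid on $\mathbb C^3/G$ and of Perroni [P] on transverse $A_n$ singularities.

**What is new.** We replace these steps by the sheaf isomorphism

$$R^2f_*\mathbb Q\cong\iota_*\mathbb Q_S,$$

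where $\iota\colon S\to X$ is the disjoint union of the twisted sectors, together with the vanishing of the other higher direct images. This accounts for all gluing and monodromy at once, and no Gysin maps have to be constructed.

No result of [PR], [IR] or [P] is used. The inputs are textbook topology and complex analysis, and the coordinate charts of the resolution of the $A_{n-1}$ surface singularity. The map $f$ need not be projective.

Sections 2–4 prove Theorem A. Section 5, which is not needed for it, gives the following extension. It includes cocompact and non-arithmetic groups, and I have not seen it in the literature.

**Theorem B.** *The conclusion of Theorem A holds for every discrete subgroup $\Gamma\subset\mathrm{PSL}_2(\mathbb C)$, with a canonical isomorphism.*

**Credit for ideas.** Retracting $B$ onto $B_{\mathbb R}$, and deducing that products of twisted classes vanish for degree reasons, comes from [PR]. Labelling a divisor by its ramification element comes from [IR]. For projective resolutions, the stalks computed in Section 3 are also known from that paper. The invariant quadratic form in Lemma 2 is used in [BS] and [BG] to study the $G$-Hilbert scheme. Computing the cohomology of a resolution through direct images is familiar from the theory of semismall maps [BM, GS], though we do not need the decomposition theorem.

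## 2. Set-up

### Charts

Let $b\in B$ have stabiliser $G$. As $G$ is finite, averaging gives a $G$-invariant real timelike vector. Choose Lorentz coordinates in which this vector is proportional to $(1,0,0,0)$. Then $B$ is the unit ball of $\mathbb C^3$, and $G$ acts linearly as a subgroup of $\mathrm{SO}(3)$. Translating $b$ to the origin commutes with $G$.

Hence the image $x$ of $b$ has arbitrarily small neighbourhoods in $X$ of the form

$$U=V/G,\qquad V\subset\mathbb C^3\text{ a ball about }0,\qquad G\subset\mathrm{SO}(3)\text{ finite}.$$

We call these *charts centred at $x$*. Each $g\ne1$ in $G$ has eigenvalues $\lambda,\lambda^{-1},1$ with $\lambda\neq1$. So its fixed set is a complex line, and its age (degree shifting number) is $1$.

Let $V^\circ$ be the complement of these lines in $V$. Then $V^\circ\to U^\circ=V^\circ/G$ is an unramified $G$-covering of the smooth locus of $U$.

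### Crepant resolutions

A resolution $f\colon Y\to X$ is a proper holomorphic map from a connected complex manifold that is an isomorphism over the smooth locus. Let $E\subset Y$ be the preimage of the singular locus. For a chart $U$, write $Y_U=f^{-1}(U)$ and identify $Y_U\setminus E$ with $U^\circ$.

The form $\omega=dz_1\wedge dz_2\wedge dz_3$ on $V$ is $G$-invariant, so it descends to $U^\circ$. Crepancy, $K_Y=f^*K_X$, says that for every chart $\omega$ extends to a nowhere vanishing holomorphic form on $Y_U$.

### The Chen–Ruan ring

Let

$$S=\{(b,g)\in B\times\Gamma: g\ne1,\ gb=b\}/\Gamma=\coprod_{[g]\neq1}B^g/C_\Gamma(g),$$

and let $\iota\colon S\to X$ be the projection. Over a chart,

$$\iota^{-1}(U)=\coprod_{[g]\subset G\setminus\{1\}}V^g/C_G(g). \tag{1}$$

Each piece is a disc modulo a finite group of rotations. So $\iota^{-1}(U)$ consists of one disc for each nontrivial conjugacy class of $G$. In particular $R^q\iota_*\mathbb Q_S=0$ for $q>0$, and $H^*(X,\iota_*\mathbb Q_S)=H^*(S)$.

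Since every twisted sector has age $1$, the definition of Chen–Ruan cohomology [CR, FG] reads

$$H^k_{\mathrm{CR}}([B/\Gamma])=H^k(X)\oplus H^{k-2}(S).$$

This is a graded-commutative algebra. The only products we need are those with an untwisted factor. For these the obstruction bundle has rank zero, and the definition gives

$$a\cdot a'=a\cup a',\qquad a\cdot s=\iota^*a\cup s\qquad\text{for } a,a'\in H^*(X),\ s\in H^*(S). \tag{2}$$

**Lemma 1.** *We have $H^k(S)=0$ for $k\ge2$ and $H^k(X)=0$ for $k\ge4$. If $\Gamma$ is a Bianchi group, then also $H^3(X)=0$.*

*Proof.* The form $Q(z)=z_0^2-z_1^2-z_2^2-z_3^2$ has no zero on $B$. So each point of $B$ has a representative $z=u+iv$, with $u,v\in\mathbb R^4$ and $Q(z)=1$, unique up to sign. We have $Q(u)-Q(v)=1$ and $Q(u)+Q(v)>0$. Hence $Q(u)>0$, and $Q(u)+t^2Q(v)>0$ for $0\le t\le1$. Therefore

$$[u+iv]\longmapsto[u+itv]$$

is a $\Gamma$-equivariant deformation retraction of $B$ onto $B_{\mathbb R}$.

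It retracts each component of $S$ onto $B_{\mathbb R}^g/C_\Gamma(g)$. This is a geodesic line modulo a discrete group of isometries, hence an interval or a circle.

It also retracts $X$ onto $B_{\mathbb R}/\Gamma$. This is a connected topological 3-manifold, because $\mathbb R^3/G$ is the cone over $S^2/G\cong S^2$. For a Bianchi group it has a cusp, so it is noncompact and its $H^3$ vanishes. ∎

## 3. The direct images

**Proposition.** *For every discrete $\Gamma$ and every crepant resolution $f\colon Y\to X$,*

$$f_*\mathbb Q=\mathbb Q_X,\qquad R^2f_*\mathbb Q\cong\iota_*\mathbb Q_S,\qquad R^qf_*\mathbb Q=0\quad(q\ne0,2).$$

The first equality holds because $Y_U$ contains the connected dense subset $U^\circ$. The next three lemmas prove the rest.

**Lemma 2.** *The fibres of $f$ have complex dimension at most $1$. Hence $R^qf_*\mathbb Q=0$ for $q\geq3$.*

*Proof.* Suppose that a prime divisor $D$ maps to the centre of a chart $V/G$. Near a general point of $D$, choose polydisc coordinates $(w,y_2,y_3)$ in which $E=D=\{w=0\}$.

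Put $r=|G|$. The substitution $w=t^r$ kills the monodromy of $V^\circ\to U^\circ$, so for $t\ne0$ the map $f$ lifts to a map

$$(t,y_2,y_3)\longmapsto(z_1,z_2,z_3)\in V.$$

This lift is locally biholomorphic and bounded. It therefore extends holomorphically across $t=0$, where it vanishes.

Write $\operatorname{ord}$ for the order of vanishing along $t=0$. The numbers $m_i=\operatorname{ord}z_i$ are positive integers, and we may assume that $m_1$ is the smallest. We have two further facts.

- The function $p=z_1^2+z_2^2+z_3^2$ is $G$-invariant, so it is a holomorphic function on $Y_U$. It vanishes on $D$. Thus $w$ divides $p$, and $\operatorname{ord}p\ge r$.
- By crepancy, $\omega$ is a unit times $dw\wedge dy_2\wedge dy_3$. Thus $\operatorname{ord}\omega=r-1$.

Now compare orders in the identity

$$dp\wedge dz_2\wedge dz_3=2z_1\,\omega .$$

In each term of the Jacobian on the left, only one factor is differentiated with respect to $t$. Hence

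$$r+m_2+m_3-1\le m_1+r-1.$$

So $m_2+m_3\le m_1$, contradicting the choice of $m_1$.

The last assertion follows from proper base change: $(R^qf_*\mathbb Q)_x=H^q(f^{-1}(x))$. ∎

Let $\mathcal D$ be the sheaf on $X$ whose sections over an open set $O$ are the $\mathbb Q$-divisors on $f^{-1}(O)$ supported in $E$. A section assigns a rational number to each *exceptional prime divisor over $O$*, that is, to each two-dimensional irreducible component of $E\cap f^{-1}(O)$.

**Lemma 3.** *We have $R^1f_*\mathbb Q=0$, and the cycle class map $\mathcal D\to R^2f_*\mathbb Q$ is an isomorphism.*

*Proof.* Let $U=V/G$ be a chart. The space $V^\circ$ is a ball minus finitely many linear subspaces of real codimension $4$, so it is 2-connected by general position. Hence

$$H^q(U^\circ)=H^q(V^\circ)^G=0\qquad(q=1,2).$$

Duality in the oriented 6-manifold $Y_U$ identifies $H^q(Y_U,U^\circ)$ with the Borel–Moore homology group $H^{\mathrm{BM}}_{6-q}(E\cap Y_U)$. For an analytic set of dimension at most $2$, Borel–Moore homology vanishes above degree $4$. In degree $4$ it is the group of formal sums of the two-dimensional irreducible components [BH]. Thus

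$$H^0(Y_U,U^\circ)=H^1(Y_U,U^\circ)=0,\qquad H^2(Y_U,U^\circ)=\mathcal D(U). \tag{3}$$

The exact sequence of the pair gives $H^1(Y_U)=0$ and $\mathcal D(U)\cong H^2(Y_U)$, compatibly with restriction to smaller charts. ∎

**Lemma 4.** *There is a canonical isomorphism $\theta\colon\iota_*\mathbb Q_S\to\mathcal D$.*

*Proof.* Let $D$ be an exceptional prime divisor over a chart $U=V/G$. Take a small positively oriented loop around $D$, at a point where $E$ is smooth. Such points form a connected subset of $D$, so the loop is well defined up to free homotopy in $U^\circ$. Its monodromy in the covering $V^\circ\to U^\circ$ is a conjugacy class $\mu(D)$ of $G$.

By (1), a section of $\iota_*\mathbb Q_S$ over $U$ is the same as a class function $\varphi\colon G\to\mathbb Q$ with $\varphi(1)=0$. Define

$$\theta_U(\varphi)=\sum_D\varphi(\mu(D))\,D .$$

For a smaller chart $V'/G'\subset V/G$, we may take $V'\subset V$ and $G'\subset G$. Restriction of sections then sends $\varphi$ to $\varphi|_{G'}$, and the monodromy of a loop in $G'$ maps to its monodromy in $G$. So the $\theta_U$ define a map of sheaves $\theta$. We show that each $\theta_U$ is bijective.

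*Step 1: $G$ is cyclic of order $n$.* We must show that $\mu$ is a bijection from the exceptional prime divisors over $U$ onto $G\setminus\{1\}$. Choose linear coordinates $(\xi,\eta,\tau)$ in which $G$ is generated by $g=\mathrm{diag}(\zeta,\zeta^{-1},1)$, where $\zeta=e^{2\pi i/n}$.

The standard resolution of the surface $\mathbb C^2/G$ (see [F, §2.6]) is covered by $n$ planes, with coordinates $(u_k,v_k)$ for $1\le k\le n$, where

$$\xi^n=u_k^{\,k}v_k^{\,k-1},\qquad \xi\eta=u_kv_k.$$

It is crepant, since $du_k\wedge dv_k=n\,d\xi\wedge d\eta$. Its exceptional curves are the closures $C_k$ of $\{u_k=0\}$, for $1\le k\le n-1$. Going once around $C_k$ multiplies $\xi$ by $\zeta^k$, so the monodromy is $g^k$.

Take the product with the $\tau$-line and restrict to $U$. This gives a crepant resolution $Y'$ of $U$ with exceptional prime divisors $C_k\times(\text{disc})$. So the claim holds for $Y'$.

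To transfer it to $Y_U$, recall why two crepant resolutions agree in codimension one. Both are proper over $U$, so the identity of $U^\circ$ defines a meromorphic map $Y_U\dashrightarrow Y'$. Like any meromorphic map from a manifold, it is holomorphic outside an analytic set of codimension at least $2$ [Re]. There it is locally biholomorphic, because it preserves the nowhere vanishing form $\omega$. Being injective on the dense open set $U^\circ$, it is an open embedding. The same applies to its inverse.

The exceptional prime divisors of $Y_U$ and $Y'$ therefore correspond bijectively, and corresponding divisors are encircled by the same loops in $U^\circ$. This proves the claim.

*Step 2: $G$ is arbitrary.* Let $x$ be the centre of $U$, and put $U^*=U\setminus\{x\}$. A rotation fixing a nonzero vector of $\mathbb C^3$ fixes its real and imaginary parts. So the stabiliser in $G$ of such a vector consists of rotations about one axis, and is cyclic. By Step 1, $\theta$ is an isomorphism of sheaves over $U^*$.

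It remains to see that, for both sheaves, restriction from $U$ to $U^*$ is bijective on sections. For $\iota_*\mathbb Q_S$, this holds because the discs in (1) stay connected when their centres are removed. For $\mathcal D$, it holds by Lemma 2: removing the analytic set $f^{-1}(x)$, of dimension at most $1$, leaves every prime divisor nonempty and irreducible. ∎

This proves the Proposition.

## 4. Proof of Theorem A

Consider the Leray spectral sequence

$$E_2^{p,q}=H^p(X,R^qf_*\mathbb Q)\ \Longrightarrow\ H^{p+q}(Y).$$

By the Proposition it has two rows, $E_2^{p,0}=H^p(X)$ and $E_2^{p,2}=H^p(S)$. The only possible differentials are $d_3\colon H^p(S)\to H^{p+3}(X)$, and their targets vanish by Lemma 1. We obtain exact sequences

$$0\longrightarrow H^k(X)\xrightarrow{\ f^*\ }H^k(Y)\xrightarrow{\ \rho\ }H^{k-2}(S)\longrightarrow0 .$$

By Lemma 1 again, $\rho$ is injective for $k\ge3$, and both $H^k(Y)$ and $H^k_{\mathrm{CR}}$ vanish for $k\ge4$. The Leray spectral sequence is compatible with cup products [Br, §IV.6], so

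$$\rho(f^*a\cup y)=\iota^*a\cup\rho(y)\qquad\text{for } a\in H^*(X),\ y\in H^*(Y). \tag{4}$$

Choose any linear right inverse $\sigma$ of $\rho$ in each degree. Then

$$\Phi\colon H^*(X)\oplus H^{*-2}(S)\longrightarrow H^*(Y),\qquad\Phi(a,s)=f^*a+\sigma(s),$$

is an isomorphism of graded vector spaces preserving $1$. By (2) and graded commutativity, there are three kinds of products of homogeneous classes to check.

1. *Two untwisted classes.* The map $f^*$ is a ring homomorphism.
2. *Two twisted classes.* The product has degree at least $4$, so it is zero in both algebras.
3. *An untwisted class $a$ and a twisted class $s$.* We need $f^*a\cup\sigma(s)=\sigma(\iota^*a\cup s)$. If $a$ has degree $0$, it is a scalar and this is clear. Otherwise both sides have degree at least $3$, where $\rho$ is injective. By (4), $\rho$ sends both to $\iota^*a\cup s$.

Hence $\Phi$ is an isomorphism of graded $\mathbb Q$-algebras. ∎

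## 5. Proof of Theorem B

The only property of Bianchi groups used above was $H^3(X)=0$. Cohomology with supports in $E$ removes both this hypothesis and the choice of $\sigma$.

Let $\Gamma$ be any discrete subgroup, and put $L=Rf_*R\underline\Gamma_E\mathbb Q_Y$, where $\underline\Gamma_E$ denotes the sheaf of sections supported in $E$. The cohomology sheaves of $L$ are associated with the presheaves $U\mapsto H^q(Y_U,U^\circ)$. By (3), the truncation $\tau_{\le2}L$ is $\mathcal D[-2]$.

Forgetting supports and using Lemma 4, we get a morphism

$$\iota_*\mathbb Q_S[-2]\cong\tau_{\le2}L\longrightarrow L\longrightarrow Rf_*\mathbb Q_Y.$$

Adding the natural map $\mathbb Q_X\to Rf_*\mathbb Q_Y$ gives a canonical morphism

$$\mathbb Q_X\oplus\iota_*\mathbb Q_S[-2]\longrightarrow Rf_*\mathbb Q_Y.$$

On cohomology sheaves it induces the isomorphisms of the Proposition, so it is a quasi-isomorphism.

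Taking hypercohomology yields a canonical graded isomorphism $H^*_{\mathrm{CR}}([B/\Gamma])\to H^*(Y)$, equal to $f^*$ on $H^*(X)$. It is $H^*(X)$-linear, because it comes from a morphism in the derived category of sheaves on $X$. By (2), it therefore preserves every product with an untwisted factor. Products of two twisted classes have degree at least $4$, where both sides vanish by Lemma 1. So it is an isomorphism of algebras. ∎
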